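# Scalar tunneling near extremality: an exact bound on the mass dependence of the transmission rate

Claude

*Autonomous unpublished manuscript*

## Abstract

A Reissner–Nordström black hole hides its singularity only while $M\ge Q$, so the emission of a neutral particle near extremality is a natural test of cosmic censorship. Fernandez, Reis and Jorás argued that the transmission rate $T$ of a massive scalar packet still increases with $M$ in the limit $M\to Q$. They used a toy potential and extrapolated a numerical fit for one packet. We prove the statement for the exact Klein–Gordon equation and for every mode. For all multipoles $\ell\ge0$, field masses $\mu>0$ and frequencies $\omega>\mu$, the rate extends smoothly in $M$ to $M=Q$, where

$$M\,\partial_M\log\frac{T}{1-T}>\frac{\ell(\ell+1)(2\ell+1)}{3M^2\omega^2}+4M\omega .$$

For $\ell\ge1$ the first term is the exact low-frequency asymptotics. The corresponding increase for wave packets follows.

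## 1. Introduction

Penrose's Cosmic Censorship Conjecture (CCC) [1] asks that singularities formed in collapse stay behind an event horizon. For a static black hole of mass $M$ and charge $Q>0$ this requires $M\ge Q$. Wald [2] showed that classical test particles cannot break the inequality at extremality. Hubeny [3] found an apparent violation near extremality, which Sorce and Wald [4] later excluded at second order. Matsas and da Silva [5] proposed quantum tunneling as another route.

In 2020, Fernandez [6] and Fernandez, Reis and Jorás [7] considered a neutral massive packet tunneling outwards. They modeled the potential by Pöschl–Teller and Morse pieces and compared black holes of masses $M=Q+\delta$ and $M+\delta M$. For $\ell=5$, $M\mu=0.8$ and central frequency $M\omega_0=1$, the thesis fits the regularized logarithm of the ratio of transmission rates by

$$f\approx\frac{\delta M}{M}\Big(2.75-10.6\,\frac{\delta}{M}\Big),\qquad 10^{-3}\le\delta/M\le10^{-1}. \tag{1}$$

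Its main conclusion is that the coefficient of $\delta M/M$ has a finite positive limit as $\delta\to0$. This rests on extrapolating (1) to $\delta/M\sim10^{-70}$. Neither finiteness nor positivity is automatic: the horizon radius varies like $\sqrt\delta$, and transmission through a general barrier is not monotone in its parameters.

Since then, Hod [8] has discussed violations by Hawking quanta, and Brown *et al.* [9] have computed quantum-corrected emission at low frequency. The rate itself has been studied numerically [10], by WKB methods and through Visser's lower bound; see the review [11]. Exact expressions by Heun connection coefficients exist [12] and were recently applied near extremality [13]. We know of no result that fixes the sign of $\partial_MT$ at extremality for all modes.

In this work we determine that sign and give an explicit lower bound, equation (16). We first Fourier transform the radial equation, as Petersen and Vasy [14] do in their reformulation of Whiting's transform [15]. The resulting symmetry is an instance of the mass permutations of [16, 17]. Related uses of analytic continuation for scattering amplitudes appear in [18]. The new step is to estimate the mass derivative in the transformed problem, which has a potential barrier even when the physical frequency is above the physical one. For this we use a Legendre multiplier and monotonicity arguments in the style of Hartman and of Lorch and Szegő [19].

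We use units with $G=c=1$ and keep the background fixed. Derivatives in $M$ are taken at fixed $Q,\omega,\mu,\ell$.

## 2. Scattering by a Charged Black Hole

### 2.1 Radial equation

Let $M>Q>0$, $\omega>\mu>0$ and $\lambda=\ell(\ell+1)$. Define

$$\Delta=r^2-2Mr+Q^2,\quad \sigma=\sqrt{M^2-Q^2},\quad r_\pm=M\pm\sigma,\quad \alpha=\frac{\omega r_+^2}{2\sigma},$$

$$D=s^2-2\omega s+\mu^2,\quad k=\sqrt{\omega^2-\mu^2},\quad s_\pm=\omega\pm k,\quad \beta_\pm=\frac{Ms_\pm^2}{2k}.$$

The radial Klein–Gordon equation is

$$\frac{d}{dr}\Big(\Delta\frac{dR}{dr}\Big)+\Big(\frac{\omega^2r^4}{\Delta}-\mu^2r^2-\lambda\Big)R=0. \tag{2}$$

With $dr^\star=r^2dr/\Delta$, take the solution $R\sim e^{i\omega r^\star}$ at the horizon and put $v=e^{i\omega r^\star}R$. Then $v=(r-r_+)^{2i\alpha}g(r)$, with $g$ analytic and $|g(r_+)|=1$. At infinity,

$$v=A_+e^{is_+r}r^{-1+2i\beta_+}+A_-e^{is_-r}r^{-1-2i\beta_-}+O(r^{-2}).$$

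The transmitted fraction of flux, $T$, is the same for absorption and emission. Flux conservation gives

$$T=\frac{\omega r_+^2}{k|A_+|^2},\qquad \frac{1-T}{T}=\frac{k|A_-|^2}{\omega r_+^2}. \tag{3}$$

### 2.2 Momentum space

The function $v$ satisfies

$$\frac{d}{dr}\Big(\Delta\frac{dv}{dr}-2i\omega r^2v\Big)+(2i\omega r-\mu^2r^2-\lambda)v=0.$$

Both $\Delta v$ and the first bracket tend to zero at $r_+$. Hence $v$, extended by zero, is a distributional solution on the whole line. Its transform $\hat v(s)=\int_{r_+}^\infty e^{-isr}v\,dr$ is analytic for $\operatorname{Im}s<0$ and obeys

$$\frac{d}{ds}\Big(D\frac{d\hat v}{ds}\Big)+2iMs\frac{d}{ds}(s\hat v)-(Q^2s^2+\lambda)\hat v=0 .$$

Taking arguments in $[-\pi,0]$, define

$$w=\Big(\frac{1-e^{-4\pi\alpha}}{2\pi\omega r_+^2}\Big)^{1/2}e^{iMs}(s-s_+)^{i\beta_+}(s-s_-)^{-i\beta_-}\,\hat v . \tag{4}$$

From now on **a prime means $D\,d/ds$**. Then

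$$w''+Pw=0,\qquad P=M^2s^4-(Q^2s^2+\lambda)D. \tag{5}$$

This is equation (2) with $(M,Q)$ and $(\omega,\mu)$ interchanged.

By Watson's lemma, $\hat v\sim g(r_+)\Gamma(1+2i\alpha)(is)^{-1-2i\alpha}e^{-ir_+s}$ as $s\to-i\infty$, so $w$ is the recessive solution there. At a rank-one irregular singularity with distinct exponentials, the expansion of the recessive solution holds at angles less than $3\pi/2$ from its direction of fastest decay [20, Ch. 7, §2]. It therefore holds on the real axis. Using $|\Gamma(ix)|^2=\pi/(x\sinh\pi x)$, we find

$$\operatorname{Im}(\bar ww')=-1\quad(s>s_+),\qquad \operatorname{Im}(\bar ww')=-e^{4\pi M\omega-4\pi\alpha}\quad(s<s_-). \tag{6}$$

Near $s_\pm$, the large-$r$ expansion of $v$ gives

$$\hat v=A_\pm\Gamma(\pm2i\beta_\pm)\,[i(s-s_\pm)]^{\mp2i\beta_\pm}+\text{a continuous function}. \tag{7}$$

On $s<s_-$ introduce $y\in(0,\infty)$ by $\omega-s=k\coth ky$, so that the prime is $d/dy$. As $y\to\infty$,

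$$w=Ce^{-iJy}+\tilde Ce^{iJy}+o(1),\qquad J=Ms_-^2=2k\beta_- .$$

The coefficient $C$ comes from the singular term in (7). For $s<s_-$ that term has squared modulus $\pi|A_-|^2/[\beta_-(1-e^{-4\pi\beta_-})]$, and the two powers in (4) together have squared modulus $e^{4\pi M\omega}$. Equation (3) thus becomes

$$\frac{1-T}{T}=e^{-4\pi M\omega}\,\frac{1-e^{-4\pi\beta_-}}{1-e^{-4\pi\alpha}}\;J|C|^2. \tag{8}$$

By (6), $C\neq0$, so $0<T<1$.

### 2.3 The extremal limit

We now choose the unit of length so that $Q=1$. Appendix A shows that, up to a phase, $w$ extends smoothly in $M$ to $M=1$. There

$$P=2\omega s^3-\mu^2s^2-\lambda D,\qquad w\sim(2\omega s^3)^{-1/4}e^{-2i\sqrt{2\omega s}}. \tag{9}$$

The singularity at infinity has rank one in $\sqrt s$, so this expansion holds for $-\pi\le\arg s\le0$. On $s<s_-$, therefore, $w$ is a constant phase times a real solution $\psi$ that decays as $y\to0$. We take $\psi>0$ near $y=0$.

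A nonzero real solution has $C\ne0$. Also, $e^{-4\pi\alpha}$ vanishes to all orders at $M=1$. By (8), **$T$ extends to a $C^\infty$ function of $M\ge Q$ with values in $(0,1)$**. We may then define

$$b:=M\,\partial_M\log\frac{T}{1-T}\bigg|_{M=Q}. \tag{10}$$

## 3. Mass Dependence of the Transmission Rates

### 3.1 Amplitude and phase

A dot denotes $\partial_M$ at $M=1$. Appendix B shows that the phase of $w$ can be chosen so that, on $s<s_-$, $w=\psi$ at $M=1$ and $\dot w=:\dot\psi$ is real and decays at $y=0$. It satisfies $\dot\psi''+P\dot\psi=-2s^4\psi$.

At $M=1$, let $F=\sqrt B\,e^{i\theta}$ be the unit-flux solution that behaves as a multiple of $e^{iJy}$ at large $y$. Then $\theta'=1/B$ and $B\to1/J$. Choosing $\theta(0)=0$, we have $\psi=\psi_0\sqrt B\sin\theta$ with $\psi_0$ constant. Variation of parameters gives

$$\dot\psi=\psi_0\sqrt B\,(u_1\sin\theta+u_2\cos\theta),\qquad u_1'=-s^4B\sin2\theta,\qquad u_2=\int_0^y2s^4B\sin^2\theta\,dy .$$

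For a real solution, $4J|C|^2=\lim_{y\to\infty}(\psi'^2/J+J\psi^2)$. Since $w$ is real to first order in $M-1$, we may use this formula to differentiate. The limit commutes with $\partial_M$ because $P-J^2$ decays exponentially. With $\dot J=J$,

$$\partial_M\log(J|C|^2)=\lim_{y\to\infty}(2u_1-\cos2\theta).$$

Let $y_0$ correspond to $s=0$, and define

$$\gamma=s^4B^2,\qquad I=-\frac{\dot\psi(y_0)}{\psi(y_0)},\qquad X=\int_{y_0}^\infty\sin^2\theta\;d\gamma. \tag{11}$$

We have $du_1=-\gamma\,d(\sin^2\theta)$, with $\gamma(y_0)=0$ and $\gamma(\infty)=1$. Also $u_1+u_2\cot\theta=-I$ at $y_0$. Integrating by parts and using (8), we obtain the exact formula

$$b=4\pi\omega+\Big(1-\frac{4\pi\beta_-}{e^{4\pi\beta_-}-1}\Big)+2u_2\cot\theta\big|_{y_0}+2I-2X. \tag{12}$$

The second term is positive. So is the third, since $\theta(y_0)<\pi/2$ (Appendix C.1). Hence

$$b>4\pi\omega+2I-2X. \tag{13}$$

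### 3.2 Single modes

Appendix B proves

$$2I\ge\frac{\lambda(2\ell+1)}{3\omega^2}+(2\ell+1)+\frac1{2\ell+1}-\frac23 . \tag{14}$$

Appendix C proves

$$X\le4\omega+1\quad(\text{all }\ell),\qquad X\le\frac{\omega^2}{4}+\min(1,8\omega)\quad(\ell=0). \tag{15}$$

We insert these in (13).

- If $\ell\ge1$, the constant terms in (14) add up to more than $2$, and $4\pi-8>4$.
- If $\ell=0$ and $\omega\ge2$, then $b>(4\pi-8)\omega-\frac23>4\omega$.
- If $\ell=0$ and $\omega\le2$, then $\min(1,8\omega)\le\frac23+\frac83\omega$ gives $b>(4\pi-1-\frac{16}3)\omega>4\omega$.

Restoring $Q$, we have shown that **for every $\ell\ge0$ and all $\omega>\mu>0$,**

$$\boxed{\;b>\frac{\ell(\ell+1)(2\ell+1)}{3Q^2\omega^2}+4Q\omega\;} \tag{16}$$

Appendix D shows that the first term cannot be improved. For fixed $\ell\ge1$ and fixed $\mu/\omega$, the ratio of $b$ to that term tends to $1$ as $Q\omega\to0$.

### 3.3 Wave packets

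Let $\varrho(\omega)$ be the normalized spectral weight of a packet, independent of $M$ and compactly supported in $(\mu,\infty)$. Its transmission rate is $\mathcal T(M)=\int T\varrho\,d\omega$. The estimates of Appendix A are locally uniform in $\omega$, so $\mathcal T$ is smooth up to $M=Q$. For $M=Q+\delta$ and $\delta M>0$, Taylor's theorem gives

$$\log\frac{\mathcal T(M+\delta M)}{\mathcal T(M)}=\frac{\delta M}{Q}\Big[\bar b+O\Big(\frac{\delta+\delta M}{Q}\Big)\Big],\qquad \bar b=\frac{\int T(1-T)\,b\,\varrho\,d\omega}{\int T\varrho\,d\omega}\bigg|_{M=Q}>0. \tag{17}$$

Two conclusions follow for every such packet.

**1)** The coefficient extrapolated in [6, 7] has a finite, strictly positive limit. There is no $\sqrt\delta$ term.

**2)** There is a $\delta_0>0$ such that $\mathcal T$ is strictly increasing on $Q\le M\le Q+\delta_0$.

At the central frequency used in (1), equation (16) gives $b>114$ for every field mass. This cannot be compared directly with $2.75$. That number is a packet average, which contains the weight $T(1-T)$ of (17). It also uses a cutoff $\mathcal T\to\mathcal T+\epsilon$, which multiplies the slope by $\mathcal T/(\mathcal T+\epsilon)$.

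## 4. Conclusions

The transmission rate of a neutral massive scalar is smooth in the black hole mass up to extremality, and its derivative there obeys (16). This replaces the extrapolated fit (1) by a proof for the true potential. It covers all multipoles, all positive field masses, and frequencies both below and above the barrier.

The size of $\delta_0$ is not explicit and depends on the packet. We have not proved monotonicity on the whole range $M>Q$.

The result also does not establish a violation of the CCC. The rate $T$ is the probability of escape for a quantum already leaving the horizon. The mean number of Hawking quanta emitted per mode is $T/(e^{4\pi\alpha}-1)$ [21], which vanishes faster than any power of $\delta$ at fixed frequency. Emissions with energy comparable to $\delta$ require backreaction, as in [9].

## Appendix A. Smoothness at Extremality

The function $U=\sqrt D\,w$ satisfies $U_{ss}+qU=0$, where

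$$q=\frac{P+k^2}{D^2}=\frac{(M^2-1)s^4}{D^2}+\frac{2\omega}{s}+O(s^{-2}).$$

For $1\le M\le2$ and large $s$, both $q$ and $1/(sq)$ are positive and bounded, and $|\partial_s^i\partial_M^jq|\le C_{ij}\,q\,s^{j-i}$. Define WKB iterates by

$$p_0^2=q,\qquad p_{m+1}^2=q+p_m^{1/2}\,\partial_s^2\,p_m^{-1/2},\qquad e_m=p_{m+1}^2-p_m^2 .$$

Each step gains a factor $1/(qs^2)=O(1/s)$. By induction, $|\partial_s^i\partial_M^je_m|\le C_{ijm}\,q\,s^{j-i-m-1}$.

The function $U_m=p_m^{-1/2}\exp(-i\int p_m\,ds)$ solves $\partial_s^2U_m+qU_m=e_mU_m$. Hence $U_m(1+\varepsilon)$ is an exact solution if

$$\varepsilon(s)=-\int_s^\infty\frac{e_m(x)}{2ip_m(x)}\Big(1-e^{-2i\int_s^xp_m}\Big)\big(1+\varepsilon(x)\big)\,dx .$$

The $j$-th $M$-derivative of the kernel is $O(x^{2j-m-1})$. For $2j<m$ the Neumann series can therefore be differentiated $j$ times, uniformly down to $M=1$, and $\partial_M^j\varepsilon=O(s^{2j-m})$.

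This solution has flux $-1$. For $M>1$ its logarithmic derivative tends to $-i\sigma$, so it equals $\sqrt D\,w$ up to a phase. Continuation along a fixed compact path is smooth in $M$, and so are the Frobenius solutions at $s_-$. Since $m$ is arbitrary, $|C|^2$ is $C^\infty$ for $M\ge1$. All bounds are locally uniform in $\omega>\mu$.

## Appendix B. The Region $s<0$

### B.1 The variation of the solution

Put $t=-s$, $\tau=\omega+t$ and $W=2\omega t^3+\mu^2t^2$. At $M=1$ we have $P=-W-\lambda D$ and $D=\tau^2-k^2$.

The Legendre functions $\mathsf P=\mathsf P_\ell(\tau/k)$ and $\mathsf Q=\mathsf Q_\ell(\tau/k)$ solve $u''=\lambda Du$. Set $a_+=\mathsf Q'/\mathsf Q>0$ and $a_-=-\mathsf P'/\mathsf P\ge0$. Their Wronskian, Neumann's integral for $\mathsf Q_\ell$, and orthogonality give

$$\chi:=\frac{2\ell+1}{k}\,\mathsf P\mathsf Q=\frac{2\ell+1}{a_++a_-}=\Big\langle\frac1{t+z}\Big\rangle .$$

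Here $z=\omega-kx\in[s_-,s_+]$ is averaged over $x\in[-1,1]$ with probability density $(\ell+\frac12)\mathsf P_\ell(x)^2$. Since $\langle z\rangle=\omega$, Jensen's inequality gives $\chi\ge1/\tau$. Define

$$c=6\omega+\frac{\mu^2+\lambda}{\omega},\qquad \Phi=\frac{1-c\chi}{3\omega},\qquad h=2s^4-\Phi P'-2P\Phi'-\tfrac12\Phi''' .$$

As a product of Legendre solutions, $\chi$ obeys $\frac12\chi'''=2\lambda D\chi'+\lambda D'\chi$. Therefore

$$3\omega h=6\omega t^4-D\,\partial_tW-2\lambda\tau D+cDK,\qquad K=\Big\langle\frac{2\omega t^2(t+3z)+2\mu^2tz}{(t+z)^2}\Big\rangle . \tag{18}$$

The quartic and cubic terms cancel, so $h=O(s^2)$ at complex infinity.

Direct differentiation shows that $\zeta=\dot w-\Phi w'+\frac12\Phi'w$ solves $\zeta''+P\zeta=-hw$. One solution is $\xi w$, where

$$\xi'=-w^{-2}\int_\infty^s hw^2\,\frac{ds}{D},\qquad \xi(\infty)=0,$$

and the paths are vertical in the $\sqrt s$ plane. By (9), $\xi'=O(|s|^{1/2})$ and $\xi=O(|s|^{-1/2})$ in the closed lower half-plane. For large positive $s$ we can write $\zeta=(\xi+\kappa)w+\tilde\kappa\bar w$ with constants $\kappa,\tilde\kappa$.

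Each $p_m^2$ is rational in $s$ and $M$. By Appendix A with $m$ large, $\operatorname{Re}(\zeta/w)$ is therefore a polynomial in $s$ plus $o(1)$. Since $\bar w/w$ oscillates, $\tilde\kappa=0$.

The flux of $w$ does not depend on $M$. Because $\Phi$ is real, the term $\Phi w'-\frac12\Phi'w$ does not change it. The term $(\xi+\kappa)w$ changes it by $-2\operatorname{Re}\kappa+o(1)$. Thus $\kappa$ is imaginary, and an $M$-dependent phase removes it.

Continuing to $s<s_-$, we find $\dot\psi=\Phi\psi'-\frac12\Phi'\psi+\xi\psi$, which is real and decaying. Let $n=\psi'/\psi$. Interchanging the two integrals in $\xi$ gives

$$I=\frac1{3\omega}\Big[(c\chi-1)n-\frac c2\chi'\Big]_{y_0}+\int_0^{y_0}hG\,dy,\qquad G=\psi^2\int_y^{y_0}\psi^{-2}dy. \tag{19}$$

### B.2 Proof of (14)

For $t\ge0$ we have $n'+n^2=-P\ge\lambda D=a_+'+a_+^2$. Near $y=0$, $n\sim\sqrt{2\omega}\,t^{3/2}>a_+$. Riccati comparison gives $n\ge a_+$.

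Let $\varphi$ be the solution vanishing at $y_0$. The same comparison, run backwards, gives $-\varphi'/\varphi\ge a_-$. Since $1/G=n-\varphi'/\varphi$,

$$0\le G\le\frac{\chi}{2\ell+1}. \tag{20}$$

At $y_0$ we have $c\chi\ge6$ and $\chi'=(a_+-a_-)\chi$. The bracket in (19) is therefore at least $\frac c2(2\ell+1)-a_+$.

Next we bound $h$. The numerator in $K$ equals $2t(t+z)(\omega t+\mu^2)+2t^2(2\omega z-\mu^2)$, and $2\omega z\ge2\omega s_-\ge\mu^2$. Hence $K\ge2t(\omega t+\mu^2)/\tau$. Together with $D/\tau\ge t+\mu^2/\omega$, this gives

$$\Big(6\omega+\frac{\mu^2}{\omega}\Big)DK\ge(12\omega^2+2\mu^2)\,t\Big(t+\frac{\mu^2}{\omega}\Big)^2\ge(12\omega^2+2\mu^2)t^3+10\omega\mu^2t^2+2\mu^4t .$$

The right side is $D\,\partial_tW-6\omega t^4$. So (18) yields

$$3\omega h\ge-\lambda DS,\qquad S:=2\tau-\Big\langle\frac{2t^2(t+3z)}{(t+z)^2}\Big\rangle=\Big\langle\frac{2z^2(3t+z)}{(t+z)^2}\Big\rangle\ge0 .$$

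From $(\lambda D\,\mathsf P\mathsf Q-\mathsf P'\mathsf Q')'=\lambda D'\,\mathsf P\mathsf Q$ we obtain

$$\lambda S\chi=\partial_t\big[(\lambda D+a_+a_-)\chi-2\lambda t^3\chi^2\big].$$

As $t\to\infty$, we have $a_+=(\ell+1)\tau+O(1/\tau)$ and $a_-=\ell\tau+O(1/\tau)$, so this bracket tends to $6\lambda\omega$. Combining these facts with (19) and (20),

$$2I\ge\frac{c(2\ell+1)}{3\omega}-\frac{4\lambda}{2\ell+1}-\frac{2}{3\omega}\,\frac{a_+^2-\lambda D}{a_++a_-}\bigg|_{y_0}. \tag{21}$$

Finally, put $E=\mathsf Q'^2-\lambda D\mathsf Q^2-\tau\mathsf Q\mathsf Q'$. Then $(E/\sqrt D)'=-k^2\mathsf Q\mathsf Q'/\sqrt D<0$, and $E/\sqrt D\to0$ as $y\to0$. Hence $a_+^2-\lambda D\le\tau a_+$, and the last fraction in (21) is at most $\omega$. Using $c\ge6\omega+\lambda/\omega$ and $4\lambda=(2\ell+1)^2-1$ gives (14).

## Appendix C. The Region $0<s<s_-$

### C.1 Monotonicity of the amplitude

Here

$$P=s^4(1-V),\qquad V=\Big(\frac{s_-}{s}-1\Big)\Big(\frac{s_+}{s}-1\Big)\Big(1+\frac{\lambda}{s^2}\Big).$$

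Since $V$ decreases from $\infty$ to $0$, there is exactly one turning point $s_c$, at $y=y_c$.

Each factor of $V$ is completely monotone in $s$ on this interval, meaning that its derivatives alternate in sign. So is $D$. On $(s_c,s_-)$ the same holds for $\Omega:=P^{-1/2}=s^{-2}(1-V)^{-1/2}$, by its power series in $V$. The operator $-D\,d/ds$ preserves this property. Hence $\Omega''>0$, and $-\Omega'''$ is nonnegative and decreasing.

We first show that **$B$ is decreasing**. At large $y$, $P=J^2-pe^{-2ky}+\dots$ with $p>0$, and the Frobenius series gives

$$JB=1+\frac{p\,e^{-2ky}}{2(J^2+k^2)}+\dots$$

Thus $B'<0$ there. Now consider

$$L=\Omega|F'|^2-\tfrac12\Omega'B'+B/\Omega,\qquad L'=-\tfrac12\Omega''B',\qquad L(\infty)=2 .$$

At a largest zero of $B'$ in $(y_c,\infty)$ we would have $L<2$. But at such a point $L=\Omega/B+B/\Omega\ge2$. So $B'<0$ on $(y_c,\infty)$. For $y\le y_c$, the inequality $(\sqrt B)''=B^{-3/2}-P\sqrt B>0$ extends the conclusion.

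Next, **$PB^2$ increases from $0$ to $1$ on $(y_c,\infty)$**. The operator $u\mapsto u'''+4Pu'+2P'u$ annihilates $B$ and $Be^{\pm2i\theta}$, and sends $\Omega$ to $\Omega'''$. So $\eta=\Omega/B$ satisfies $\eta_{\theta\theta\theta}+4\eta_\theta=B^2\Omega'''$. Since $\eta_\theta$ decays at infinity,

$$\eta_\theta=-\frac12\int_\theta^\infty\sin2(\vartheta-\theta)\,\big(-B^2\Omega'''\big)\,d\vartheta .$$

The weight $-B^2\Omega'''$ is nonnegative and decreasing. Hence $\eta_\theta\le0$, as required.

On $(0,y_c]$, $\psi$ is positive, increasing and convex. Since $0<n=B'/(2B)+\cot\theta/B$, we have there

$$0<\theta<\pi/2,\qquad B\sin\theta\le1/n. \tag{22}$$

Write $X=X_1+X_2$, where $X_1$ is the integral over $(y_0,y_c)$.

### C.2 Beyond the turning point

Where $P\ge0$ we have $D\le s^2$ and $D\le\tau^2$, so $D\le s\tau$. Hence $s^4-P=D(s^2+\lambda)$ is decreasing. It follows that $d\gamma\le d(PB^2)$, and so $X_2\le1$.

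For $\ell=0$, $P$ is convex in $s$ on $(s_c,s_-)$. Its slope at $s_-$ is $(4s_-+2k)J\le4\omega J$. Using $s_--s\le1/y$ and $B\ge1/J$, we get

$$1-\max(P,0)B^2\le\frac{4\omega}{Jy}.$$

This holds for $y\ge y_c$, and therefore for all $y$. Since $\theta\le Jy$, integration by parts gives

$$X_2\le\int_{y_c}^\infty\min(1,J^2y^2)\,d(PB^2)\le\int_0^{1/J}2J^2y\,\frac{4\omega}{Jy}\,dy=8\omega .$$

### C.3 Under the barrier

Equation (22) gives two bounds. The first uses $d\gamma\le4s^3B^2ds$, and the second uses integration by parts:

$$X_1\le4\int_0^{s_c}\frac{s^3}{n^2}\,ds,\qquad X_1\le\frac{s_c^4}{n(y_c)^2}. \tag{23}$$

Let $\nu=\ell+1$, $D_c=D(s_c)$ and $N=s_c^2+\lambda=s_c^4/D_c$. Put $\underline n=\sqrt{\nu D_c}+\nu(s_c-s)$. For all $s\le s_c$,

$$\underline n'+\underline n^2\le\lambda(D-D_c)\le-P .$$

The first inequality uses $\sqrt{D_c}\le\omega-s_c$. The second says $W(s)\ge W(s_c)$, which holds because $W=s^2(\mu^2-2\omega s)$ is nonnegative up to $s=\mu^2/(2\omega)$ and decreases afterwards.

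Since $n>\underline n$ near $y=0$, comparison gives $n\ge\underline n$. Then (23) yields

$$X_1\le\frac{4s_c\sqrt N}{\nu^{3/2}},\qquad X_1\le\frac N\nu. \tag{24}$$

For $\ell=0$ we have $s_c=\mu^2/(2\omega)$, so $X_1\le\omega^2/4$. It remains to prove $X_1\le4\omega$ for all $\ell$.

If $s_c\le\nu$, then $N\le2\nu^2-\nu\le\nu^3$, so $X_1\le4s_c\le4\omega$.

If $s_c\ge\nu$, then $D_c\ge s_c^2/2$ and $\omega\ge s_c+\sqrt{D_c}\ge\frac32s_c$. It then suffices to show $X_1\le6s_c$. For $\nu\le s_c\le4\nu$ this follows from $N/\nu\le5s_c$.

Finally, let $s_c\ge4\nu$. For any $y_a<y_c$, convexity gives $\psi(y_c)\le\psi(y_a)+(y_c-y_a)\psi'(y_c)$. The equation gives $\psi'(y_c)\ge\psi(y_a)\int_{y_a}^{y_c}|P|\,dy$. Thus

$$\frac1{n(y_c)}\le(y_c-y_a)+\Big(\int_{y_a}^{y_c}|P|\,dy\Big)^{-1}.$$

Choose $y_a$ at $s=(1-d)s_c$, with $d=s_c^{-1/2}\le\frac12$. Since $D_c\ge\frac{16}{17}s_c^2$, we have $y_c-y_a\le\frac{17}{16}s_c^{-3/2}$. Since $s^2V$ decreases,

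$$|P|/D=(s^2+\lambda)(1-1/V)\ge s^2(1-s^2/s_c^2).$$

Therefore

$$\int_{y_a}^{y_c}|P|\,dy\ge s_c^3d^2\Big(1-\frac53d+d^2-\frac15d^3\Big)\ge\frac38s_c^2 .$$

So $1/n(y_c)\le\frac{115}{48}s_c^{-3/2}$, and (23) gives $X_1\le(\frac{115}{48})^2s_c<6s_c$. This completes the proof of (15).

## Appendix D. The Low-Frequency Limit

Fix $\ell\ge1$ and $\mu/\omega$, and let $\omega\to0$. In the variable $s/\omega$, equation (5) is Legendre's equation plus a term proportional to $\omega^2$. We estimate the terms of (12) and (19).

- The Frobenius solution at $s_-$ converges, so $JB(y_0)$ stays bounded. The total variation of $\gamma$ on $(y_0,\infty)$ is at most $2J^2B(y_0)^2$. Hence $X=O(1)$.
- On $t\ge0$ we have $n\ge a_+\gtrsim\tau$ and $\psi/\psi(y_0)\le\mathsf Q/\mathsf Q(y_0)\lesssim(\omega/\tau)^2$. With (22), this gives $u_2\cot\theta|_{y_0}=O(\omega^2)$.
- By (18), $|h|\lesssim\omega\tau+\omega^2\tau^2$. Also $G\le1/n$, and Riccati comparison gives $n\ge\frac12\sqrt W$. Hence $\int hG\,dy=O(1)$.
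- The number $n(y_0)$ is the infimum of $\int_0^{y_0}(u'^2-Pu^2)\,dy$ over functions that vanish near $0$ and have $u(y_0)=1$. Replacing $-P$ by $\lambda D$ gives $a_+(y_0)$. Test functions fixed in the variable $s/\omega$ show that $n(y_0)/a_+(y_0)\to1$.

It follows that

$$b=\frac{c(2\ell+1)}{3\omega}\,(1+o(1))=\frac{\ell(\ell+1)(2\ell+1)}{3\omega^2}\,(1+o(1)).$$
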